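\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\newtheorem*{ex}{Example}

\newcommand{\hc}{\mathcal{H}}
\newcommand{\oqmmn}{\mathcal{O}_q(M_{m,n})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Torus-invariant primitive ideals]{Minimal recurrences and uniform asymptotics for torus-invariant primitive ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed $m$, the number $P(m,n)$ of torus-invariant primitive ideals in $m\times n$ quantum matrices is known to satisfy a linear recurrence in $n$. We find the shortest such recurrence when $m\not\equiv5,12\pmod{16}$. The same answer holds for all $m$ outside a set of density zero, and its order is never wrong by more than two. We also express the distribution of the dimensions of the strata, in any quantum Schubert cell of a Grassmannian, as an average over packings of a Young diagram. It follows that the proportion of torus-invariant primes that are primitive has order $r^{-1/2}$, where $r$ is the side of the Durfee square. For quantum matrices we obtain an asymptotic formula with no restriction on the relative sizes of $m$ and $n$.
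\end{abstract}
\maketitle

\section{Introduction}

Dixmier's approach to the irreducible representations of an infinite dimensional algebra begins with their annihilators, the primitive ideals. For the algebra $\oqmmn$ of generic quantum matrices, these are organized by the action of a torus $\hc$. Goodearl and Letzter \cite{GL} showed that the prime spectrum is a finite union of $\hc$-strata, one for each $\hc$-invariant prime ideal, or \emph{$\hc$-prime}. Each stratum is homeomorphic to the spectrum of a Laurent polynomial ring, and an $\hc$-prime is primitive exactly when its stratum has dimension zero. We write $h(m,n,d)$ for the number of strata of dimension $d$, and we put $h_{m,n}(t)=\sum_d h(m,n,d)t^d$ and $P(m,n)=h(m,n,0)$.

Bell, Launois and Nguyen \cite{BLN} computed $P(2,n)$. Using automata, Bell, Launois and Lutley \cite{BLL} computed $P(3,n)$ and proved that $\{P(m,n)\}_{n\ge1}$ satisfies a linear recurrence for every $m$. Bell, Casteels and Launois \cite{BCL1} then found the generating function
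\begin{equation}\label{eq:BCL}
\sum_{m,n}h_{m,n}(t)\frac{x^my^n}{m!\,n!}=(e^{-x}+e^{-y}-1)^{-\frac{1+t}2}(e^x+e^y-1)^{\frac{1-t}2}.
\end{equation}
It shows that $P(m,n)$ is a linear combination of the powers $b^n$ with $b$ an integer and $1-m\le b\le m+1$. The coefficients are alternating sums. They can be computed for any single $m$, but this does not tell us which powers occur in general. Our first theorem addresses that question. Let
$$\chi_m(X)=\prod_b(X-b),$$
where $b$ runs over the nonzero integers from $1-m$ to $m+1$, with $b=1$ omitted when $m$ is odd. By the \emph{minimal polynomial} of a sequence we mean the characteristic polynomial of its shortest linear recurrence.

\begin{thm}\label{thm:main1}
Let $m\ge1$. The minimal polynomial $\pi_m$ of $\{P(m,n)\}_{n\ge1}$ divides $\chi_m$, and the following hold.
\begin{enumerate}
\item If $m\not\equiv5,12\pmod{16}$, then $\pi_m=\chi_m$. Thus the shortest recurrence has order $2m$ if $m$ is even and $2m-1$ if $m$ is odd.
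\item For every $m$, the quotient $\chi_m/\pi_m$ has degree at most $2$, and $\chi_m$ gives the shortest recurrence satisfied by both $\{P(m,n)\}_{n\ge1}$ and $\{h(m,n,1)\}_{n\ge1}$.
\item The number of $m\le x$ with $\pi_m\ne\chi_m$ is $O(x^{2/3})$.
\end{enumerate}
\end{thm}

Exceptions do occur, since $\pi_5=\chi_5/(X+1)$. We have not been able to decide whether there are others.

The largest characteristic root controls the limit in which $m$ is fixed. It is shown in \cite{BCL1} that
\begin{equation}\label{eq:fixed}
\lim_{n\to\infty}\frac{h_{m,n}(t)}{h_{m,n}(1)}=\prod_{s=1}^m\frac{t+2s-1}{2s},
\end{equation}
and the authors of that paper ask for a finer asymptotic analysis. We give one in a wider setting. Every Young diagram $\lambda$ indexes a quantum Schubert cell $U_q[w_\lambda]$ of a Grassmannian, and the $m\times n$ rectangle gives $\oqmmn$. Let $h(\lambda,d)$ be the number of its $d$-dimensional strata and let $h_\lambda(t)=\sum_dh(\lambda,d)t^d$. Recall that the \emph{Durfee square} of $\lambda$ is the largest square it contains.

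\begin{thm}\label{thm:main2}
Let $\lambda$ be a Young diagram whose Durfee square has side $r\ge1$.
\begin{enumerate}
\item The proportion of $\hc$-primes of $U_q[w_\lambda]$ that are primitive lies between $c_1r^{-1/2}$ and $c_2r^{-1/2}$, where $c_1,c_2>0$ are absolute constants.
\item Fix $A>0$. If $r$ is sufficiently large and $0\le d\le A\log r$, then
$$\frac{h(\lambda,d)}{h_\lambda(1)}\asymp\frac1{\sqrt r}\cdot\frac{(\frac12\log r)^d}{d!}.$$
\item If $d$ is the dimension of a uniformly chosen stratum, then $(d-\frac12\log r)/\sqrt{\frac12\log r}$ converges in distribution to a standard normal variable as $r\to\infty$.
\end{enumerate}
\end{thm}

For quantum matrices we can identify the constant. Since $h_{m,n}=h_{n,m}$, we may assume that $m\le n$.

\begin{thm}\label{thm:main3}
For $1\le m\le n$, define $p\in[\frac12,1)$, $\kappa$ and $\delta$ by
$$\frac{p\log p}{(1-p)\log(1-p)}=\frac mn,\qquad \kappa=\frac{1-p}{(1-p+p^2)\log(1/p)},\qquad \delta=\min\Big\{\frac1m,\frac{\log 2n}{n}\Big\}.$$
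Fix $A>0$. Then, uniformly in $m$, $n$ and complex $t$ with $|t|\le A$,
$$\frac{h_{m,n}(t)}{h_{m,n}(1)}=\kappa^{\frac{t-1}2}\prod_{s=1}^m\frac{t+2s-1}{2s}+O\big(\delta\,m^{(\operatorname{Re}t-1)/2}\big).$$
In particular, the proportion of $\hc$-primes of $\oqmmn$ that are primitive is $\binom{2m}m4^{-m}\kappa^{-1/2}(1+O(\delta))$, and for fixed $d\ge0$ we have
$$\frac{h(n,n,d)}{h_{n,n}(1)}\sim\sqrt{\frac{3\log2}{2\pi n}}\cdot\frac{(\frac12\log n)^d}{d!}\qquad(n\to\infty).$$
\end{thm}

As $\kappa\to1$ when $m/n\to0$, this contains (\ref{eq:fixed}). The denominator $h_{m,n}(1)$ is a poly-Bernoulli number. Its asymptotics for bounded $n/m$ were found by Khera, Lundberg and Melczer \cite{KLM}, and our $p$ corresponds to their saddle point.

Theorem \ref{thm:main1} is proved by $2$-adic analysis. The other two theorems come from a formula for $h_\lambda(t)$ without cancellation, in which the sum runs over packings of $\lambda$ by combinatorial rectangles.

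We recall the description of strata by permutations in \S\ref{diagram} and pass to packings in \S\ref{packing}. Theorem \ref{thm:main1} is proved in \S\ref{recurrence}. Random packings are studied in \S\ref{random}, which ends with the proof of Theorem \ref{thm:main2}, and \S\ref{enumeration} contains the proof of Theorem \ref{thm:main3}.

The parameter $q$ is always a nonzero element of the base field that is not a root of unity. We write $[N]=\{1,\dots,N\}$, we write $[z^s]f$ for the coefficient of $z^s$ in $f$, and we put $a=(1+t)/2$. The symbol $\Z_2$ denotes the $2$-adic integers. Implied constants depend at most on $A$.

\section{Diagrams and permutations}\label{diagram}

In this section we translate the enumeration of strata into a problem about permutations. Let $U_q[w]$ be the quantum Schubert cell attached to $w\in S_N$. We use only the following fact about it. The parametrization is due to M\'eriaux and Cauchon \cite{MC} and Yakimov \cite{Y}. The dimension formula is \cite[Theorem 1.1]{BCL2}, and was obtained independently by Yakimov under slightly stronger hypotheses.

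\begin{thm}\label{thm:dim}
The $\hc$-primes of $U_q[w]$ are indexed by the elements $y\le w$ in the Bruhat order. The stratum indexed by $y$ has dimension $\dim\ker(y+w)$, computed in the reflection representation.
\end{thm}

Let $\lambda$ have rows of lengths $n=\lambda_1\ge\dots\ge\lambda_m>0$, from top to bottom, and let $N=m+n$. Label the $i$th row by $\lambda_i+m+1-i$, and label the columns from left to right by the remaining elements of $[N]$ in increasing order. We identify rows and columns with their labels. A row $u$ and a column $v$ then meet in a square of $\lambda$ if and only if $v<u$. The permutation $w_\lambda$ lists the rows in increasing order, followed by the columns in increasing order. If $\lambda$ is a rectangle, then $U_q[w_\lambda]\cong\oqmmn$; see \cite{MC}.

\begin{defn}
A permutation $\tau\in S_N$ is \emph{toric} for $\lambda$ if $\tau(u)\le u$ for every row $u$ and $\tau(v)\ge v$ for every column $v$.
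\end{defn}

The name comes from \cite{BCL1}, where the next proposition is proved for rectangles. The description of the Bruhat interval in its proof is standard; compare \cite{Post}.

\begin{prop}\label{prop:toric}
The number of toric permutations with exactly $d$ cycles of even length is $h(\lambda,d)$.
\end{prop}
\noindent{\bf Proof.} Put $w=w_\lambda$. By the tableau criterion, $y\le w$ if and only if for each $i$ the increasing rearrangement of $y(1),\dots,y(i)$ is entrywise at most that of $w(1),\dots,w(i)$. This condition is equivalent to the reverse inequality for the remaining $N-i$ values. Since $w$ increases on $[m]$ and on its complement, the conditions amount to $y(i)\le w(i)$ for $i\le m$ and $y(i)\ge w(i)$ for $i>m$. In other words, $\tau=yw^{-1}$ is toric. Finally, $\dim\ker(y+w)=\dim\ker(\tau+1)$ is the number of cycles of $\tau$ of even length. \qed

\section{Packings of diagrams}\label{packing}

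In this section we replace toric permutations by objects that are easier to modify locally.

\begin{defn}
A \emph{block} of $\lambda$ is a subset of $[N]$, containing at least one row and at least one column, in which every row meets every column in a square of $\lambda$. It is \emph{even} or \emph{odd} according to its cardinality. A \emph{packing} of $\lambda$ is a sequence, possibly empty, of pairwise disjoint blocks.
\end{defn}

For rectangles, packings are a familiar model for the poly-Bernoulli numbers \cite{BH}. Related connections between excedances and Ferrers graphs appear in \cite{EvW,Laz}.

We work in the algebra $\mathbb{Q}[t][z_1,\dots,z_N]/(z_1^2,\dots,z_N^2)$ and write $z_S=\prod_{i\in S}z_i$. Let $W(z)$ be the sum of $z_S$ over all blocks $S$. Let $D(z)$ be the sum of $z_{\operatorname{supp}\tau}$ over all toric cycles $\tau$ of length at least two. The next lemma is equivalent to a special case of an identity of Alexandersson and Getachew \cite{AG}; we include a short proof.

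\begin{lem}\label{lem:det}
We have $\exp(-D)=1-W$.
\end{lem}
\noindent{\bf Proof.} Fix a nonempty $S\subseteq[N]$. For $u\in S$, let $M_u\in\Z^S$ be the sum of the basis vectors ${\bf e}_v$ over $v>u$ if $u$ is a column, and over $v<u$ if $u$ is a row. A permutation is toric if and only if each of its cycles is. Hence $[z_S]\exp(-D)$ is the sum of $(-1)^{\#\text{cycles}}$ over the toric derangements of $S$, and this equals $(-1)^{|S|}\det(M_u)_{u\in S}$.

If $S$ has no rows or no columns, some $M_u$ is zero. If a row $u$ is immediately followed in $S$ by a column $v$, then each of our vectors has equal coordinates at $u$ and $v$. In both cases the determinant vanishes.

In the remaining case $S$ is a block. Renumber it as $[s]$, with columns $1,\dots,i$. Replace $M_u$ by $M_u-M_{u+1}={\bf e}_{u+1}$ for $u<i$, and by $M_u-M_{u-1}={\bf e}_{u-1}$ for $u>i+1$. Using these vectors, reduce $M_i$ to ${\bf e}_s$ and $M_{i+1}$ to ${\bf e}_1$. We obtain the matrix of the cycle $(1,2,\dots,i,s,s-1,\dots,i+1)$, whose determinant is $(-1)^{s-1}$. \qed
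\vskip2mm

The element $aD(z)+(a-1)D(-z)$ gives weight $t$ to cycles of even length and weight $1$ to cycles of odd length. Thus Proposition \ref{prop:toric} and Lemma \ref{lem:det} yield
\begin{equation}\label{eq:master}
h_\lambda(t)=[z_{[N]}]\ e^{z_1+\dots+z_N}(1-W(z))^{-a}(1-W(-z))^{1-a}.
\end{equation}

\begin{thm}\label{thm:packing}
The number of packings of $\lambda$ is $h_\lambda(1)$. If $K$ is the number of blocks and $J$ the number of odd blocks of a uniformly random packing, then
$$\frac{h_\lambda(t)}{h_\lambda(1)}=\E\,F_{K,J}(t),\qquad\text{where}\quad F_{k,j}(t)=\prod_{s=1}^{\lfloor j/2\rfloor}\frac{t+2s-1}{2s}\prod_{s=j+1}^k\frac{t+s-1}s.$$
\end{thm}
\noindent{\bf Proof.} Lemma \ref{lem:det} gives $D=\sum_{k\ge1}W^k/k$. So there are as many toric cycles with support $S$ as cyclically ordered partitions of $S$ into blocks. It follows that $h_\lambda(t)$ enumerates the pairs consisting of a set of disjoint blocks and a permutation of that set, with a factor $t$ for each cycle containing an even number of odd blocks.

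Fix a set of $k$ disjoint blocks, of which $j$ are odd. Permutations counted by their number of cycles of even length have exponential generating function $(1+x)(1-x^2)^{-a}$. The permutations of the odd blocks therefore contribute $j!\,F_{j,j}(t)$. Now insert the even blocks one at a time. When $s-1$ blocks are present, the new one either forms its own cycle, with weight $t$, or follows one of the $s-1$ others, which changes no parity. The total is $k!\,F_{k,j}(t)$. Our set underlies $k!$ packings and $F_{k,j}(1)=1$, so both claims follow. \qed

\begin{ex}
The $2\times2$ square has $14$ packings: the empty one, five with a single even block, four with a single odd block, and four with two even blocks. Hence $h_{2,2}(t)=1+5t+4+4\cdot\frac{t(t+1)}2=5+7t+2t^2$.
\end{ex}

\section{Minimal recurrences of primitive $\hc$-primes}\label{recurrence}

The aim of this section is Theorem \ref{thm:main1}. We first observe that recurrences exist for every shape.

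\begin{prop}\label{prop:rec}
Let $\lambda^{(n)}$ be obtained from a fixed, possibly empty, Young diagram by inserting $n$ columns of height $m$. There are $C_j(t)\in\mathbb{Q}[t]$ such that $h_{\lambda^{(n)}}(t)=\sum_{j=-m}^mC_j(t)(1+j)^n$ for all $n\ge1$.
\end{prop}
\noindent{\bf Proof.} Let $y$ be the sum of the variables of the new columns, so that $e^y$ is the sum of all squarefree monomials in them. Then $W=W_0+e^yW_1$, where $W_0$ and $W_1$ involve only the other variables and do not depend on $n$. Every monomial of $W_1$ involves one of the top $m$ rows, so a product of $m+1$ such monomials is zero. Taking the coefficient of the product of the other variables in (\ref{eq:master}) therefore leaves a fixed linear combination of the $e^{(1+j)y}$ with $|j|\le m$. The product of the $n$ new variables has coefficient $(1+j)^n$ in $e^{(1+j)y}$. \qed
\vskip2mm

For the rest of the section $\lambda^{(n)}$ is the $m\times n$ rectangle. Thus $\pi_m$ is the product of the factors $X-1-j$ for which $j\ne-1$ and $C_j(0)\ne0$.

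Here $W=(e^x-1)(e^y-1)$, where $x$ is the sum of the row variables. The series in (\ref{eq:master}) becomes
$$e^y\big(1-e^y(1-e^{-x})\big)^{-a}\big(1+e^{-y}(e^x-1)\big)^{1-a},$$
in agreement with (\ref{eq:BCL}). Expanding both binomials and putting $x=2z$, we find
$$C_j(t)=\sum_{k-l=j}Q_{k,l}(t)\,[z^m]\,e^{-jz}\sinh^{k+l}z,$$
where
$$Q_{k,l}(t)=\frac{(-1)^l\,m!}{2^m\,k!\,l!}\prod_{i=1}^k(t+2i-1)\prod_{i=1}^l(t+2i-3).$$
Only terms with $k+l\le m$ contribute. From now on we fix $j$ and let $(k,l)$ be the last such pair. That is,
$$k-l=j,\qquad k+l=m-\eps,\qquad \eps\in\{0,1\}.$$
Indexing the terms by $(k-s,l-s)$, we obtain
\begin{equation}\label{eq:factor}
C_j(t)=(-j)^\eps Q_{k,l}(t)R(t),\qquad R(t)=\sum_{s\ge0}R_s(t),
\end{equation}
where $(-j)^0=1$ and
\begin{align*}
R_s(t)&=(-1)^se_s\prod_{i=0}^{s-1}\frac{(k-i)(l-i)}{(t+2k-1-2i)(t+2l-3-2i)},\\
e_s&=[z^{2s}]\ E(z)\Big(\frac{\sinh z}z\Big)^{k+l-2s},\qquad E(z)=\sum_{i\ge0}\frac{(jz)^{2i}}{(2i+\eps)!}.
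\end{align*}
We have $R_0=1$, $R_s=0$ for $s>\min(k,l)$, and $Q_{k,l}(0)\ne0$. It remains to study the vanishing of $R(0)$. Put
$$c=6-4\eps,\qquad v=(k+l)/2,\qquad u=(k-l)/2.$$

\begin{lem}\label{lem:mod8}
We have $R(0)\in\Z_2$. Moreover, $R(0)\in8\Z_2$ if and only if $u$ is an odd integer and $v\equiv c\pmod 8$. In that case $R'(0)\ne0$.
\end{lem}
\noindent{\bf Proof.} The series $\phi(z)=e^z\sinh z/z=\sum_i2^iz^i/(i+1)!$ lies in $1+z\Z_2[[z]]$. If $j$ is odd, then $e_s\in\Z_2$, because $(-j)^\eps e_s=[z^{2s+\eps}]\phi(-z)^{k-s}\phi(z)^{l-s}$. If $j$ is even, then $E(z)\in1+2\Z_2[[z]]$ and
\begin{equation}\label{eq:es}
e_s=[z^{2s}]\,E(z)(1+g)^{v-s},\qquad 1+g=\phi(z)\phi(-z)=1+\frac{z^2}3+\frac{2z^4}{45}+\frac{z^6}{315}+\cdots,
\end{equation}
so again $e_s\in\Z_2$. The denominators displayed in $R_s(0)$ are odd. Hence $R(0)\in\Z_2$, and $R(0)$ is odd whenever $kl$ is even.

Suppose that $k$ and $l$ are odd, so that $u$ and $v$ are integers of opposite parity. Then $e_1=(cu^2+v-1)/3$ and
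\begin{equation}\label{eq:R1}
R_1(0)=-\frac{(v^2-u^2)(cu^2+v-1)}{3\big(4(v-1)^2-(2u+1)^2\big)}.
\end{equation}
For $s\ge2$, both $R_s(0)$ and $R_s'(0)$ are divisible by the even number $(k-1)(l-1)=(v-1)^2-u^2$. If $v$ is odd, then $R_1(0)$ is also even, and $R(0)$ is odd. If $v$ is even, then $8$ divides $(v-1)^2-u^2$, and so
$$R(0)\equiv1+(1-v^2)(c+v-1)\pmod8.$$
This is $2$ modulo $4$ when $4\mid v$, and it is $c+v+4$ modulo $8$ when $v\equiv2\pmod4$. Since $2c+4\equiv0\pmod8$, the criterion follows. Finally, when $v$ is even and $u$ is odd, $R_1(0)$ is a unit and
$$R'(0)\equiv R_1'(0)=-R_1(0)\,\frac{4(v-1)}{(2k-1)(2l-3)}\equiv4\pmod 8.$$
This proves the last claim. \qed
\vskip2mm

To treat the remaining cases, fix $\eps\in\{0,1\}$ and $u_0\in\{\pm1\}$ and substitute
\begin{equation}\label{eq:sub}
v=c+8\mu,\qquad u=u_0+4\nu.
\end{equation}
Let $\T$ be the ring of power series in $\mu,\nu$ over $\Z_2$ whose coefficients tend to zero.

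\begin{lem}\label{lem:analytic}
There is $f\in\T$ such that $R(0)=8f(\mu,\nu)$ whenever $\mu,\nu$ are integers and $k,l\ge0$. It satisfies
$$f\equiv b_0+b_1\mu+b_2\nu+2\nu^2\pmod{4\T}$$
for some integers $b_0,b_1,b_2$ with $b_1$ and $b_2$ odd.
\end{lem}
\noindent{\bf Proof.} Regard $\mu,\nu$ as variables and define $e_s$ by (\ref{eq:es}). The denominators $2k-1-2i$ and $2l-3-2i$ lie in $1+2\T$, so they are units. We have
$$(1+g)^{v-s}=(1+g)^{c-s}\sum_{i\ge0}\binom{8\mu}ig^i,\qquad \binom{8\mu}i=\frac{8\mu}i\prod_{b=1}^{i-1}\Big(\frac{8\mu}b-1\Big)\quad(i\ge1).$$
The denominators in the last expression contribute at most $\lfloor i/16\rfloor+\lfloor i/32\rfloor+\cdots\le i/8$ factors of $2$. Hence $2^{\lfloor s/8\rfloor}e_s\in\T$. Also $k,l\in\Z+4\T$, so a product of four consecutive factors $k-i$, or $l-i$, lies in $8\T$. It follows that
$$R_s(0)\in2^{6\lfloor s/4\rfloor-\lfloor s/8\rfloor}\T.$$
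Thus $\sum_sR_s(0)$ converges in $\T$, and the terms with $s\ge4$ lie in $64\T$.

Let $s=2$ or $3$. Since $u^2\in1+8\T$ and $\binom{8\mu}i\in4\T$ for $1\le i\le3$, the element $e_s$ is constant modulo $4\T$. Modulo $(2,z^8)$ we have $E\equiv1$, $(1+g)^4\equiv1$ and $(1+g)^{-1}\equiv1+z^2+z^4$. As $c\equiv2\pmod4$, the constant is even. Now $R_s(0)$ is the product of $e_s$, an element of $1+2\T$, and
$$(k-1)(l-1)\equiv c(c-2)+8\nu\pmod{16\T}.$$
Therefore $R_s(0)$ lies in $16\Z+16\Z\nu+32\T$.

For $s=1$ we use (\ref{eq:R1}) and the following congruences modulo $32\T$:
\begin{align*}
v^2-u^2&\equiv c^2-1-8u_0\nu-16\nu^2,\\
cu^2+v-1&\equiv2c-1+8\mu+16\nu,\\
4(v-1)^2-(2u+1)^2&\equiv4-(2u_0+1)^2+16\nu.
\end{align*}
All three constant terms are odd. Altogether, $\sum_sR_s(0)$ is congruent modulo $32\T$ to a constant plus $8b_1\mu+8b_2\nu+16\nu^2$, with $b_1,b_2$ odd. The constant is divisible by $8$, by Lemma \ref{lem:mod8} applied at $\mu=\nu=0$. \qed
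\vskip2mm

We count the zeros of $f$ with a simple case of the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form introduced by Heath-Brown \cite{HB}. We also need Strassmann's theorem \cite[Chapter 4]{Cas}: if $a_i\to0$ in $\Z_2$ and $|a_s|_2>|a_i|_2$ for all $i>s$, then $\sum a_iX^i$ has at most $s$ zeros in $\Z_2$.

\begin{lem}\label{lem:zeros}
For each integer $\mu$ there is at most one integer $\nu$ with $f(\mu,\nu)=0$. For $x\ge1$, the number of integer zeros of $f$ with $|\mu|,|\nu|\le x$ is $O(x^{2/3})$.
\end{lem}
\noindent{\bf Proof.} Let $(\mu_0,\nu_0)$ be an integer zero and let $\alpha,\beta$ be coprime integers. Then
$$f(\mu_0+\alpha X,\nu_0+\beta X)\equiv(b_1\alpha+b_2\beta)X+2\beta^2X^2\pmod4.$$
By Strassmann's theorem this series has at most one zero if $\alpha+\beta$ is odd, and at most two if $\alpha$ and $\beta$ are both odd. This proves the first claim and shows that no three integer zeros are collinear.

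Let $e$ be the least integer with $2^{3e}>8x^2$. Suppose that three distinct zeros $(\mu_i,\nu_i)$, $i=0,1,2$, in the given range have the same $\nu_i$ modulo $2^e$. Then $2^e$ divides $f(\mu_i,\nu_0)-f(\mu_0,\nu_0)$, which is a unit times $\mu_i-\mu_0$. So the $\mu_i$ also agree modulo $2^e$. Taylor expansion at $(\mu_0,\nu_0)$ gives
$$f_\mu\cdot(\mu_i-\mu_0)+f_\nu\cdot(\nu_i-\nu_0)\equiv0\pmod{2^{2e}},$$
where the partial derivative $f_\mu$ is a unit. Hence $2^{3e}$ divides $(\mu_1-\mu_0)(\nu_2-\nu_0)-(\mu_2-\mu_0)(\nu_1-\nu_0)$. This integer is nonzero and has absolute value at most $8x^2$, a contradiction. There are therefore at most $2\cdot2^e=O(x^{2/3})$ zeros. \qed
\vskip2mm

\noindent{\bf Proof of Theorem \ref{thm:main1}.} The factor $(-j)^\eps$ in (\ref{eq:factor}) vanishes exactly when $j=0$ and $m$ is odd. So $\chi_m$ gives a recurrence for each sequence $\{h(m,n,d)\}_{n\ge1}$, and a root $1+j$ of $\chi_m$ is missing from $\pi_m$ exactly when $R(0)=0$. By Lemma \ref{lem:mod8} this forces $m=2v+\eps\equiv12-7\eps\pmod{16}$, which proves (1).

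A missing root corresponds through (\ref{eq:sub}) to an integer zero of one of four series $f$, with $|\mu|,|\nu|\le m$. So Lemma \ref{lem:zeros} gives (3). Since $m$ determines $\eps$ and $\mu$, the same lemma allows at most one missing root for each of the two values of $u_0$. At a missing root we have $C_j'(0)=(-j)^\eps Q_{k,l}(0)R'(0)\ne0$ by Lemma \ref{lem:mod8}. As $h(m,n,1)=\sum_jC_j'(0)(1+j)^n$, this proves (2). \qed

\begin{ex}
For $m=5$, Lemma \ref{lem:mod8} leaves only $(k,l)=(3,1)$ and $(1,3)$. By (\ref{eq:R1}), the corresponding values of $R(0)$ are $8/5$ and $0$. Hence $\pi_5=\chi_5/(X+1)$.
\end{ex}

\section{Random packings}\label{random}

In this section $\lambda$ is any Young diagram whose Durfee square has side $r\ge1$, and $K$ and $J$ are as in Theorem \ref{thm:packing}. Every block contains one of the top $r$ rows or one of the leftmost $r$ columns, so $J\le K\le2r$. We obtain a lower bound by the method of switchings, that is, by counting local modifications in two ways. We use repeatedly that a block remains a block when we add a row above one of its rows, or a column to the left of one of its columns.

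\begin{prop}\label{prop:tail}
There is an absolute constant $\gamma\in(0,\frac14]$ such that $\Pr(J<\gamma r)=O(e^{-\gamma r})$.
\end{prop}
\noindent{\bf Proof.} We may assume that $r$ is large. Let $N_k$ be the number of packings with $k$ blocks, where $k<r$. In each such packing, mark one row and one column of every block. Choose an unmarked row and an unmarked column of the Durfee square, remove them from any blocks containing them, and append the block that they form. There are at least $(r-k)^2$ choices. To undo the operation we need only say where the row and the column came from, which can be done in at most $(k+1)^2$ ways. Hence $(r-k)^2N_k\le(k+1)^2N_{k+1}$. In particular $N_k\le N_{k+1}/4$ when $k+1\le r/3$, and so
$$\eta:=\Pr(K\le r/4)=O(4^{-r/12}).$$

Now let $j\le r/8$, and take a packing with $j$ odd blocks and more than $r/4$ blocks. It has more than $r/8$ even blocks, so one of the following cases occurs. In each case we produce packings with $j+2$ odd blocks.
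\begin{enumerate}
\item At least $r/24$ even blocks have two or more rows. Choose two of them, and move the highest row of their union from its own block to the other. There are $\gg r^2$ choices. The operation is undone by naming two odd blocks, in at most $(j+2)^2$ ways.
\item At least $r/24$ even blocks have two or more columns. Do the same with the leftmost column.
\item At least $r/24$ blocks consist of one row and one column. View these as squares of $\lambda$. Choose $S'$ in the lowest quarter of them, $S''\ne S'$ in the rightmost quarter, and $S$ in neither quarter. Delete $S$, giving its row to $S'$ and its column to $S''$. There are $\gg r^3$ choices. The operation is undone by naming two odd blocks and the position of $S$ in the sequence, in at most $2r(j+2)^2$ ways.
\end{enumerate}
Double counting gives an absolute constant $C$ such that
$$\Pr(J=j)\le\eta+C\Big(\frac{j+2}r\Big)^2\Pr(J=j+2)\qquad(j\le r/8).$$
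Choose $0<\gamma'\le1/16$ with $4C\gamma'^2\le1/2$. For $j<\gamma'r$, iteration gives $\Pr(J=j)\le2\eta+2^{-\lfloor\gamma'r/2\rfloor}$. Summing over $j$ proves the claim for any sufficiently small $\gamma$. \qed
\vskip2mm

For $|t|\le A$ and $1\le j\le k$, the first product in $F_{k,j}(t)$ is $(j/2)^{a-1}(1/\Gamma(a)+O(1/j))$, by Euler's product for the entire function $1/\Gamma$. The second is $(k/j)^{t-1}(1+O(1/j))$. Thus
\begin{equation}\label{eq:F}
F_{k,j}(t)=\Big(\frac{k^2}{2j}\Big)^{\frac{t-1}2}\Big(\frac1{\Gamma(a)}+O\Big(\frac1j\Big)\Big).
\end{equation}
For all $0\le j\le k$ we also have
\begin{equation}\label{eq:crude}
|F_{k,j}(t)|\le\prod_{s=1}^k(1+A/s)=O\big((k+1)^A\big).
\end{equation}
We extract coefficients by a standard device of Selberg \cite{Sel}.

\begin{lem}\label{lem:selberg}
Let $G$ be entire and $O(1)$ on $|t|\le2A+1$. If $\ell\ge1$ and $0\le d\le2A\ell$, then
$$[t^d]\,e^{\ell t}G(t)=\frac{\ell^d}{d!}\big(G(d/\ell)+O(1/\ell)\big).$$
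\end{lem}
\noindent{\bf Proof.} We may assume that $d\ge1$. Put $\rho=d/\ell$, and write $G(t)=G(\rho)+G'(\rho)(t-\rho)+O(|t-\rho|^2)$ on the circle $|t|=\rho$. The linear term contributes nothing to the coefficient. By Cauchy's formula the error contributes
$$O\Big(\rho^{2-d}\int_{-\pi}^\pi\theta^2e^{d\cos\theta}\,d\theta\Big)=O(\rho^{2-d}e^dd^{-3/2})=O\Big(\frac{\ell^d}{d!}\cdot\frac\rho\ell\Big),$$
where the last step is Stirling's formula. \qed
\vskip2mm

\noindent{\bf Proof of Theorem \ref{thm:main2}.} Put $\ell=\frac12\log r$ and define $G$ by $h_\lambda(t)/h_\lambda(1)=e^{\ell(t-1)}G(t)$. By Proposition \ref{prop:tail} and (\ref{eq:crude}), the event $J<\gamma r$ contributes an amount exponentially small in $r$ to $\E F_{K,J}(t)$. Outside this event, $K^2/2J\asymp r$. So (\ref{eq:F}) shows that $G$ is bounded on every fixed disc, uniformly in $\lambda$. It also shows that $G\gg1$ on the interval $[0,2A]$ when $r$ is large.

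Lemma \ref{lem:selberg} now gives (2), and hence (1) for large $r$. The variable in (3) has characteristic function
$$\exp\big(\ell(e^{i\theta/\sqrt\ell}-1)-i\theta\sqrt\ell\,\big)\,G(e^{i\theta/\sqrt\ell}).$$
This tends to $e^{-\theta^2/2}$, since $G(1)=1$ and $G'$ is uniformly bounded near $1$.

It remains to prove the lower bound in (1) for each fixed $r$. Let $N_{k,j}$ count the packings with $k$ blocks, $j$ of them odd. Take a packing with $k\ge1$ and $j=0$, and consider the highest row that is either unused or in the first block. Unless it is the only row of that block, we may move it into or out of the block. This is reversible and makes the block odd. The same applies to columns. If neither move is possible, we delete the first block; it is recovered as the highest unused row together with the leftmost unused column. Hence
$$N_{k,0}\le2N_{k,1}+N_{k-1,0},\qquad\text{and so}\qquad N_{k,0}\le N_{0,0}+2\sum_iN_{i,1}.$$
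Since $K\le2r$, the event that $K=0$ or $J=1$ has probability at least $1/(4r+1)$. On this event $F_{K,J}(0)\ge1/2r$, which completes the proof. \qed

\section{Asymptotic enumeration of primitive $\hc$-primes in $\oqmmn$}\label{enumeration}

We now take $\lambda$ to be the $m\times n$ rectangle with $m\le n$, so that $r=m$. To prove Theorem \ref{thm:main3} we must locate $K$ and $J$ precisely. We use three classical results.
\begin{enumerate}
\item[(i)] If $\sum a_kz^k$ and $\sum b_kz^k$ are polynomials with nonnegative coefficients and only real zeros, then $\sum a_kb_kz^k$ is zero or has only real zeros (Mal\'o \cite{Malo}).
\item[(ii)] A random variable whose probability generating function is a polynomial with only real zeros is a sum of independent Bernoulli variables. Its law is log-concave, and every mode is within $1$ of the mean (Darroch \cite{Dar}).
\item[(iii)] Integrating a log-concave function over some of its variables gives a log-concave function (Pr\'ekopa \cite{Pre}).
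\end{enumerate}

Let $s(m,k)$ be the number of surjections $[m]\to[k]$. Then $\sigma(m,k)=s(m,k)+s(m,k+1)$ counts the maps $[m]\to\{0,1,\dots,k\}$ whose image contains $[k]$. A packing with $k$ blocks is a pair of such maps, one on the rows and one on the columns, with $0$ meaning ``unused.'' Hence
$$N_k=\sigma(m,k)\sigma(n,k).$$
The polynomials $S_m(z)=\sum_ks(m,k)z^k$ satisfy $S_{m+1}=z((1+z)S_m)'$, so they have only real zeros by Rolle's theorem. The same is then true of $\sum_k\sigma(m,k)z^k=(1+z)S_m(z)/z$ and, by (i), of $\sum_kN_kz^k$. By (ii),
\begin{equation}\label{eq:varK}
\Var K\le m/4.
\end{equation}

Put $\alpha_m(k)=s(m,k)/\sigma(m,k)$. To estimate it, let $\Phi:[0,1]\to[0,1]$ be the inverse of the increasing concave function
$$L(x)=\int_0^1x^s\,ds=\frac{1-x}{\log(1/x)}.$$
The integral gives $L'\ge\frac12$, $|L''|\le L'/x$ and $xL'(x)\gg(1+\log(1/x))^{-2}$. Hence $\Phi$ is convex and $0\le\Phi'\le2$. Moreover $\Phi''$ is bounded, since $|L''|/L'^3\ll x(1+\log(1/x))^4$.

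\begin{lem}\label{lem:alpha}
For all integers $1\le k\le m$, we have $\alpha_m(k)=\Phi(k/m)+O(1/k)$.
\end{lem}
\noindent{\bf Proof.} We may assume that $k<m$. Put $M=(k+1)/(1-\alpha_m(k))$, so that $M>k+1$. Throw $m$ balls independently and uniformly into $B\ge k$ boxes. The probability that exactly $i$ boxes are occupied is $\binom Bis(m,i)/B^m$, so (i) shows that (ii) applies to this distribution. The ratio of the probabilities at $k+1$ and at $k$ is $(B-k)/(M-1-k)$. Hence the mean is at least $k$ for $B=\lceil M\rceil$, and at most $k+1$ for $B=\lceil M\rceil-2$.

The mean equals $B(1-(1-1/B)^m)=B(1-e^{-m/B})+O(1)$, and the derivative of $B(1-e^{-m/B})$ with respect to $B$ lies in $[0,1]$. With $x=e^{-m/M}$ we conclude that $k=M(1-x)+O(1)$. Dividing by $M$ gives $\alpha_m(k)=x+O(1/k)$. Dividing by $m$ gives $k/m=L(x)+O(1/m)$, and so $x=\Phi(k/m)+O(1/m)$. \qed

\begin{lem}\label{lem:parity}
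Conditionally on $K=k$, the variable $K-2J$ has mean $k\,\alpha_m(k)\alpha_n(k)$ and variance $O(k)$.
\end{lem}
\noindent{\bf Proof.} We may assume that $k\ge1$. Write $K-2J=\xi_1+\dots+\xi_k$, where $\xi_i$ is $1$ or $-1$ according as the $i$th block is even or odd. Put
$$\psi_m(y)=m!\,[x^m]\,e^{yx}(e^x-1)^k,\qquad \beta_m=\psi_m(-1)/\psi_m(1),$$
and note that $\psi_m(1)=\sigma(m,k)$ and $\psi_m(0)=s(m,k)$. Giving a sign to each row of one block replaces a factor $e^x-1$ by $e^{-x}-1=-e^{-x}(e^x-1)$, and likewise for columns. The row and column maps are conditionally independent, so
$$\E\xi_i=\alpha_m(k)\alpha_n(k),\qquad \E\xi_i\xi_{i'}=\beta_m\beta_n\quad(i\ne i').$$

We claim that $-1/k!\le\beta_m\le\alpha_m(k)^2+1/k!$. This is clear if $m=k$. If $m>k$, let $U$ be a sum of $k$ independent uniform variables on $[0,1]$. Then $\psi_m(y)$ is a positive constant times $\E(y+U)^{m-k}$. By (iii), the function $\E\max(y+U,0)^{m-k}$ is log-concave in $y$. The two expectations agree at $y=0$ and $y=1$, they are at least $1$ at $y=1$, and they differ by at most $\Pr(U<1)=1/k!$ at $y=-1$. This proves the claim.

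The same bounds hold with $n$ in place of $m$. The covariance of $\xi_i$ and $\xi_{i'}$ is therefore at most $3/k!$, and the variance is at most $k+3k^2/k!$. \qed
\vskip2mm

The equation for $p$ in Theorem \ref{thm:main3} says that $mL(p)=nL(1-p)$. It has a unique solution because $L$ is increasing. Put
$$k^*=mL(p),\qquad j^*=\tfrac12k^*(1-p+p^2).$$
Since $L(\frac12)>\frac23$, we have $m/4\le j^*\le k^*\le m$. Also $(k^*)^2/2j^*=\kappa m$.

\begin{prop}\label{prop:moments}
We have $\E K=k^*+O(1)$ and $\E J=j^*+O(1)$. Both $K$ and $J$ have variance $O(m)$.
\end{prop}
\noindent{\bf Proof.} The quantities
$$N_k\big(\alpha_m(k)+\alpha_n(k)-1\big)=s(m,k)s(n,k)-s(m,k+1)s(n,k+1)$$
sum to zero over $0\le k\le m$. Let $g(x)=\Phi(x/m)+\Phi(x/n)-1$. Proposition \ref{prop:tail} gives $\E(K+1)^{-1}=O(1/m)$, so Lemma \ref{lem:alpha} yields $\E g(K)=O(1/m)$. Since $g''=O(m^{-2})$, it follows from (\ref{eq:varK}) that $g(\E K)=O(1/m)$. Now $g$ is convex, $g(0)=-1$ and $g(k^*)=0$. Thus $|g(x)|\ge|x-k^*|/k^*$ on $[0,m]$, and $\E K=k^*+O(1)$.

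Next let $f(x)=x\Phi(x/m)\Phi(x/n)$, so that $f'=O(1)$ and $f''=O(1/m)$ on $[0,m]$. By Lemmas \ref{lem:alpha} and \ref{lem:parity}, given $K$ the variable $K-2J$ has mean $f(K)+O(1)$ and variance $O(m)$. Using (\ref{eq:varK}) again, we get $\Var(K-2J)=O(m)$ and
$$\E(K-2J)=f(k^*)+O(1)=k^*p(1-p)+O(1).$$
The claims about $J$ follow. \qed
\vskip2mm

\noindent{\bf Proof of Theorem \ref{thm:main3}.} The convex region $\gamma m\le j\le k\le m$ contains $(k^*,j^*)$. By Proposition \ref{prop:tail}, it contains $(K,J)$ except with exponentially small probability. On this region, the partial derivatives of $(k^2/2j)^{(t-1)/2}$ of order $i\le2$ are $O(m^{(\operatorname{Re}t-1)/2-i})$. Expand this function about $(k^*,j^*)$ with a second order remainder. Theorem \ref{thm:packing}, (\ref{eq:F}), (\ref{eq:crude}) and Proposition \ref{prop:moments} then give
\begin{equation}\label{eq:gamma}
\frac{h_{m,n}(t)}{h_{m,n}(1)}=(\kappa m)^{\frac{t-1}2}\Big(\frac1{\Gamma(a)}+O\Big(\frac1m\Big)\Big).
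\end{equation}
Since $\prod_{s=1}^m\frac{t+2s-1}{2s}=m^{(t-1)/2}(1/\Gamma(a)+O(1/m))$, this is the required estimate with $1/m$ in place of $\delta$. It suffices when $n\le Cm\log2n$, for any fixed $C$.

Suppose that $n>Cm\log2n$, with $C$ large in terms of $A$, and put $\eta=e^{-n/2m}\le(2n)^{-C/2}$. From $L(1-p)\le m/n$ and $p\ge\frac12$ we get $1-p\le\eta$, and so $\kappa=1+O(\eta)$.

A uniformly random map $[n]\to\{0,\dots,m\}$ misses a point of $[m]$ with probability at most $m\eta$. Hence $N_m\ge m!\,(m+1)^n(1-m\eta)$. A partition of an $(m+1)$-set into $m+1-i$ classes is determined by a forest with $i$ edges, so $\sigma(m,m-i)\le m!\,m^{2i}$. Also $\sigma(n,m-i)\le(m+1-i)^n\le(m+1)^n\eta^i$. It follows that $\Pr(K<m)=O(m^2\eta)$.

For the same random map, consider the vector of parities of the fibres over $1,\dots,m$. Its Fourier coefficient at a subset of size $i$ is $(1-\frac{2i}{m+1})^n$. The absolute values of the nontrivial coefficients sum to at most
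$$\sum_{i=1}^m\big((m+1)\eta\big)^{\min(i,\,m+1-i)}=O(m\eta).$$
So, up to $O(m^2\eta)$ in total variation, a random packing has $m$ blocks whose parities are independent and uniform.

By the proof of Theorem \ref{thm:packing}, $F_{m,J}(t)$ is the average weight of a permutation of the blocks. With independent uniform parities, the cycles have independent weights, each of mean $a$. The expectation of $F_{m,J}(t)$ is then $a(a+1)\cdots(a+m-1)/m!$. By (\ref{eq:crude}),
$$\frac{h_{m,n}(t)}{h_{m,n}(1)}=\kappa^{\frac{t-1}2}\prod_{s=1}^m\frac{t+2s-1}{2s}+O(m^{A+2}\eta).$$
For large $C$ the error is $O(m^{-(A+1)/2}/n)$, which proves the main estimate.

Setting $t=0$ gives the proportion of primitive $\hc$-primes. If $m=n$, then $p=\frac12$ and $\kappa=2/(3\log2)$, and the last assertion follows from (\ref{eq:gamma}) and Lemma \ref{lem:selberg}. \qed

\section{Concluding remarks and open questions}

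We close with two problems that our methods leave open. Lemma \ref{lem:analytic} places every exception to $\pi_m=\chi_m$ on one of four $2$-adic analytic curves. By Hensel's lemma, each of these has a point over every $\mu\in\Z_2$. So we cannot hope to remove the classes $5$ and $12$ simply by reducing $f$ modulo a higher power of $2$.

\begin{quest}
Is $m=5$ the only positive integer for which $\pi_m\ne\chi_m$?
\end{quest}

For an arbitrary diagram, \S\ref{random} shows that the proportion of primitive $\hc$-primes is asymptotic to $\pi^{-1/2}\,\E(\sqrt{2J}/K)$ as $r\to\infty$, where the empty packing is ignored. We have evaluated this expectation asymptotically only for rectangles.

\begin{quest}
Suppose that a sequence of Young diagrams, scaled by $1/r$, stays bounded and converges to a limit shape as $r\to\infty$. Does $\sqrt r\,h(\lambda,0)/h_\lambda(1)$ converge, and how does its limit depend on the shape?
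\end{quest}

\end{document}
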